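\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\Per}{\mathcal P}
\newcommand{\gG}{\Gamma}
\newcommand{\dd}{\mathrm d}
\newcommand{\lar}{\vartriangleleft}
\newcommand{\rar}{\vartriangleright}
\newcommand{\sS}{\mathsf S}
\newcommand{\sD}{\mathsf D}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\mean}[1]{\langle #1\rangle}

\title{Sharp expansion of the free energy of the random field Ising chain with centered disorder}
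\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\F(J)$ be the limiting free energy density of the Ising chain with coupling $J$ in a centered i.i.d.\ field of variance $\vartheta^2$. The formula $\F(J)=\vartheta^2/(2J+\kappa)+o(J^{-2})$ was known under a density assumption and with more than six moments. We prove that it holds if and only if the third moment is finite. In that case we compute $\F(J)$ up to $o(J^{-3})$ for every law, and up to $o(J^{-\xi})$ for arithmetic or Diophantine laws with a moment of order $\xi\ge3$. Two corrections appear: an explicit term due to the tails and, for arithmetic laws, a series with periodic coefficients. When the third moment is infinite, we identify the second term of the expansion.
\\[.3cm]\textbf{AMS subject classifications (2010 MSC):} 60K37, 82B44, 60K05, 37H15.
\\[.3cm]\textbf{Keywords:} random field Ising chain, random matrix products, renewal theory
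\end{abstract}

\section{Introduction}

\subsection{Overview}

Let $h,h_1,h_2,\dots$ be i.i.d.\ real random variables whose law $\mu$ satisfies
\begin{equation}\label{eq:assump}
\E[h]=0\,,\qquad \vartheta^2:=\E[h^2]\in(0,\infty)\,.
\end{equation}
For $J>0$ we write $\gG=2J$. The transfer matrices of the random field Ising chain with coupling $J$ are
\begin{equation}
M_n=\begin{pmatrix} e^{h_n}&e^{-\gG+h_n}\\ e^{-\gG-h_n}&e^{-h_n}\end{pmatrix},\qquad n\ge1\,,
\end{equation}
and the free energy $\F(J)$ is the Lyapunov exponent of their product. We study it as $J\to\infty$.

Collin \cite{C25} proved that $\F(J)\sim\vartheta^2/\gG$ under \eqref{eq:assump}. If a convolution power of $\mu$ has a density and $\E|h|^\xi<\infty$ for some $\xi>5$, then Collin, Giacomin, Greenblatt and Hu \cite{CGGH} showed that
\begin{equation}\label{eq:known}
\F(J)=\frac{\vartheta^2}{\gG+\kappa}+O\big(\gG^{-(\xi-4)}\big)\,,
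\end{equation}
and the constant $\kappa$ was identified in \cite{C25}. Our main result (Theorem \ref{th:main}) replaces \eqref{eq:known} by
\begin{equation}\label{eq:new}
\F(J)=\frac{\vartheta^2}{\gG+\kappa}+\frac{\E[(|h|-\gG)_+^3]}{3\gG^2}+o\big(\gG^{-\xi}\big)\,,
\end{equation}
for all $\xi\ge3$ and under a weak Diophantine condition. For $\xi=3$ it is enough that $\mu$ be non-arithmetic. For arithmetic laws we reach the same precision, with additional periodic terms. Theorems \ref{th:heavy} and \ref{th:osc} show that the third moment is necessary, and that for $\xi>3$ the Diophantine condition cannot simply be dropped.

The proof of \eqref{eq:known} approximates the invariant probability of a Markov chain on an interval of length $2\gG$. We instead integrate explicit test functions against this probability. This gives an identity for $\F(J)$ with exponentially small error, valid under \eqref{eq:assump} alone (Proposition \ref{prop:identity}). The identity is linear in $\gG\F(J)$, which explains the form of the first term in \eqref{eq:new}.

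\subsection{Definitions and basic facts}\label{sec:def}

The entries of $M_1\cdots M_N$ are partition functions of the chain. The logarithm of each of them, divided by $N$, converges to $\F(J)$ almost surely and in $\mathbb L^1$ (see \cite[Section 1.2]{C25}).

Set $z=2h$, $z_n=2h_n$, $T_0=0$, $T_n=z_1+\dots+z_n$ and $\varphi(k)=\E[e^{ikz}]$. We consider the ladder times
\[
\alpha_\lar=\inf\{n\ge1:T_n\ge0\}\,,\qquad \alpha_\rar=\inf\{n\ge1:T_n<0\}\,,
\]
and, for $\diamond\in\{\lar,\rar\}$, the variables
\[
H_\diamond=|T_{\alpha_\diamond}|\,,\qquad \eta_\diamond=\sum_{0\le i<\alpha_\diamond}e^{-|T_i|}\,.
\]
Let $H_{\diamond,0}=0$ and let $(H_{\diamond,j}-H_{\diamond,j-1},\eta_{\diamond,j})_{j\ge1}$ be i.i.d.\ copies of $(H_\diamond,\eta_\diamond)$, the two sequences being independent. We define
\begin{equation}\label{eq:Xi}
V_\diamond=\sum_{j\ge1}e^{-H_{\diamond,j}}\eta_{\diamond,j}\,,\qquad \Xi=\log(1+V_\lar+V_\rar)\,,
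\end{equation}
\begin{equation}\label{eq:kappa}
\widehat\kappa=\frac14\left(\frac{\E[H_\lar^2]}{\E[H_\lar]}+\frac{\E[H_\rar^2]}{\E[H_\rar]}\right),\qquad \widetilde\kappa=\E[\Xi]\,,\qquad \kappa=\widehat\kappa-\widetilde\kappa\,.
\end{equation}
We will see that $\widetilde\kappa<\infty$, and that $\widehat\kappa<\infty$ if $\E|h|^3<\infty$.

These are the constants of \cite{C25}. Indeed, the ratios in $\widehat\kappa$ are the same for weak and strict ladder heights. Moreover, concatenating time-reversed ladder excursions produces the walk conditioned to stay positive \cite{Tanaka}, or non-negative in the case of weak ladder times \cite{AGKV}. So $e^\Xi$ has the law of $\sum_{n\in\Z}e^{-2Z_n}$, where $Z$ is the two-sided conditioned walk of \cite{C25}. Our proofs only use \eqref{eq:Xi}.

We call $\mu$ \emph{arithmetic} if $z\in d\Z$ almost surely for some $d>0$, and $d$ then denotes the largest such number. We call $\mu$ \emph{Diophantine} if
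\begin{description}
\item[(D)] $\ |k|^{-1}\log|1-\varphi(k)|\to0$ as $|k|\to\infty$.
\end{description}
By the Riemann--Lebesgue lemma, {\bf (D)} holds if a convolution power of $\mu$ has a density. It also holds if $\mu$ has two atoms whose ratio $\theta$ satisfies $\log\operatorname{dist}(n\theta,\Z)=o(n)$, as almost every $\theta$ does.

\subsection{Theorems}

We assume \eqref{eq:assump} throughout, except in Remark \ref{rem:infvar}.

\subsubsection{Results concerning the expansion}

When $\E|h|^3<\infty$, we set
\[
R(J):=\F(J)-\frac{\vartheta^2}{\gG+\kappa}-\frac{\E[(|h|-\gG)_+^3]}{3\gG^2}\,.
\]

\begin{theorem}\label{th:main}
Assume that $\E|h|^\xi<\infty$ for some real $\xi\ge3$. As $J\to\infty$:
\begin{enumerate}
\item[(i)] if $\mu$ satisfies {\bf (D)}, then $R(J)=o(\gG^{-\xi})$;
\item[(ii)] if $\mu$ is non-arithmetic, then $R(J)=o(\gG^{-3})$;
\item[(iii)] if $\mu$ is arithmetic, then
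\[
R(J)=\sum_{n=3}^{\lfloor\xi\rfloor}\frac{\omega_n(\gG)}{(\gG+\kappa)^n}+o(\gG^{-\xi})\,,
\]
where the $\omega_n$ are the continuous $\frac d2$-periodic functions given in \eqref{eq:omegan}. In particular, with $k_j=2\pi j/d$,
\begin{equation}\label{eq:omega3}
\omega_3(\gG)=2\pi\vartheta^2\sum_{j\ge1}\frac{\big(\E[\sin(k_j(\gG-\Xi))]\big)^2}{k_j\sinh(\pi k_j)}\,.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:heavy}
Assume that $\E|h|^3=\infty$. As $J\to\infty$,
\[
\frac{\vartheta^2}{\gG}-\F(J)\sim\frac{\E\big[|h|^3-(|h|-\gG)_+^3\big]}{3\gG^2}\,.
\]
\end{theorem}

\subsubsection{Result concerning the oscillations}

\begin{theorem}\label{th:osc}
\begin{enumerate}
\item[(i)] If $T$ is a simple random walk, possibly lazy, with any step size, then $\omega_3$ is not constant.
\item[(ii)] Let $\mu$ be arithmetic and $t_0>0$. For all but finitely many $t\ge t_0$, the function $\omega_3$ associated with the law of $th$ is not constant.
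\item[(iii)] For every positive function $\varepsilon$ tending to $0$ at infinity, there is a non-arithmetic centered law, supported on two points, for which $R(J)$ is not $O(\varepsilon(\gG)\gG^{-3})$.
\end{enumerate}
\end{theorem}

We do not know whether exceptional values of $t$ ever occur in (ii).

\subsection{Consequences and links with the existing literature}

Theorems \ref{th:main} and \ref{th:heavy} immediately give two corollaries.

\begin{corollary}\label{cor:iff}
As $J\to\infty$, $\gG^2(\F(J)-\vartheta^2/\gG)$ tends to $-\vartheta^2\kappa$ if $\E|h|^3<\infty$, and to $-\infty$ otherwise.
\end{corollary}

\begin{corollary}\label{cor:rest}
If {\bf (D)} holds and $\E|h|^\xi<\infty$ with $\xi\ge3$, then $\F(J)=\vartheta^2/(\gG+\kappa)+o(\gG^{1-\xi})$. The exponent is optimal: if {\bf (D)} holds and $\p[|h|>x]\sim x^{-\beta}$ with $\beta>3$, then
\[
\F(J)-\frac{\vartheta^2}{\gG+\kappa}\sim\frac{2\,\gG^{1-\beta}}{(\beta-1)(\beta-2)(\beta-3)}\,.
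\]
\end{corollary}

The finite limit in Corollary \ref{cor:iff} was known from \cite{CGGH,C25} under the density assumption and with $\xi>6$. The optimality of the error in \eqref{eq:known} is left open in \cite[Section 1.2]{CGGH}, where it is asked in particular whether the quantity in Corollary \ref{cor:iff} can be unbounded. The corollaries settle both points.

Under \eqref{eq:assump}, the limiting maximal energy density $\mathcal M(J)$ satisfies $\F(J)-\mathcal M(J)\sim\vartheta^2\widetilde\kappa/\gG^2$ \cite{C25}. Hence $\mathcal M(J)=\vartheta^2/(\gG+\widehat\kappa)+o(\gG^{-2})$ also holds for every law with a third moment.

An expansion of the form \eqref{eq:known} was first proved in \cite{GG22}, with exponentially small error, for H\"older densities with exponential moments. This error bound is extended in \cite{CGGH}; see also Remark \ref{rem:exp}. First order results without regularity assumptions appeared in \cite{C24,DMSS}. The periodic term of order $J^{-3}$ for the lazy simple random walk is a prediction of the physics literature \cite{LFN}, recalled in \cite{C25}. It is confirmed by Theorems \ref{th:main}(iii) and \ref{th:osc}(i).

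Several of our tools have precedents. The construction of the invariant measure in Section \ref{sec:inv} through ladder times goes back to \cite{BBE}, and it is combined with renewal theory in \cite{CGGH}. Integrated tails are classical corrections in the renewal theorem \cite{Stone,Sgibnev}. The first order of the Lyapunov exponent is extracted from rough information on the invariant probability in \cite{DMSS}. Finally, $\mathcal M(J)$ is the loss rate of a doubly reflected walk; see \cite{AP,AA} for identities and asymptotics for loss rates.

\subsection{Structure of the paper}

Section \ref{sec:edge} constructs the test functions. Section \ref{sec:identity} derives the identity for $\F(J)$. Theorems \ref{th:main} and \ref{th:heavy} are deduced from it in Section \ref{sec:proofs}, and Theorem \ref{th:osc} is proved in Section \ref{sec:osc}.

\section{The reduced chain}\label{sec:edge}

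We use the notation $c=2\vartheta^2=\frac12\E[z^2]$ and
\[
x\oplus y=\log(e^x+e^y)\,,\qquad \ell(x)=\log(1+e^x)\,,\qquad \A f(x)=\E[f(x-z)]-f(x)\,.
\]
We also write $\ind_+=\ind_{[0,\infty)}$ and $\widehat f(k)=\int e^{ikx}f(x)\dd x$. Note that $\ell''$ is the logistic density, with $\widehat{\ell''}(k)=\pi k/\sinh(\pi k)$. Constants $C$ may depend on $\mu$ and change from line to line. Statements involving $s$ are made under the assumption of Theorem \ref{th:main}, with
\[
s:=\xi-2\ge1\,.
\]

Most objects come in two versions, $\lar$ and $\rar$. We treat the first and usually omit its index. The second is obtained by replacing $z$ by $-z$ and exchanging the indices. The proofs are the same, and so is the variable $\Xi$.

\subsection{Ladder heights}

Let $m_\diamond=\E[H_\diamond]$ and $U_\diamond=\sum_{j\ge0}\p[H_{\diamond,j}\in\cdot\,]$. The following can be found in \cite[Chapters XI, XII and XVIII]{Feller}.

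\begin{fact}\label{fact:WH}
We have $m_\lar m_\rar=c$, $\sup_xU_\diamond([x,x+1])<\infty$, and
\begin{equation}\label{eq:WH}
1-\varphi(k)=\big(1-\E[e^{ikH_\lar}]\big)\big(1-\E[e^{-ikH_\rar}]\big)\,.
\end{equation}
Moreover $\E\big[\sum_{0\le n<\alpha_\lar}f(-T_n)\big]=\int f\,\dd U_\rar$ for every measurable $f\ge0$.
\end{fact}

In particular $\eta$ and $V$ are integrable. By \eqref{eq:WH}, $H$ is arithmetic if and only if $z$ is, with the same span.

We introduce functions which vanish on $(-\infty,0)$ and are given for $x\ge0$ by
\[
q(x)=\frac{\p[H>x]}{m}\,,\qquad \bar q(x)=\int_x^\infty q\,,\qquad u(x)=mU([0,x])-x\,.
\]
The renewal equation and its integrated form read
\begin{equation}\label{eq:renewal}
mU*q=\ind_+\,,\qquad u=mU*\bar q\,.
\end{equation}
Thus $0\le u(x)=o(x)$, and $u$ is bounded if $\int\bar q=\E[H^2]/(2m)$ is finite.

Let $K(x)=\E[(x-z)_+]-x_+$. This function is non-negative, continuous and integrable, with $K(0)>0$ and $\widehat K(k)=(1-\varphi(k))/k^2$. Taylor's formula and \eqref{eq:WH} give, for $f''$ bounded,
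\begin{equation}\label{eq:K}
\A f=K*f''\,,\qquad K=c\,\check q*q\,,\qquad\text{where }\check q(x)=q_\rar(-x)\,.
\end{equation}

\begin{lemma}\label{lem:tails}
As $x\to\infty$,
\begin{equation}\label{eq:I}
I(x):=\int_0^x\bar q=\frac{1+o(1)}{6c}\,\E\big[z_+^3-(z-x)_+^3\big]+O(1)\,.
\end{equation}
Under the assumption of Theorem \ref{th:main}, $\int x^sq(x)\dd x<\infty$. Hence $\bar q$ is integrable and $o(x^{-s})$. Furthermore,
\begin{equation}\label{eq:tau}
\tau(x):=\int_x^\infty\bar q=\frac{\E[(z-x)_+^3]}{6c}+o(x^{-s})\,.
\end{equation}
\end{lemma}

\begin{proof}
By Fact \ref{fact:WH}, $\p[H>x]=\int\p[z>x+y]\,U_\rar(\dd y)$ for $x\ge0$. This gives $\E[H^{s+1}]\le C(1+\E|z|^{s+2})$ and
\[
c\,\bar q(x)=m_\rar\int\E[(z-x-y)_+]\,U_\rar(\dd y)\,.
\]
For $G$ continuous, non-increasing and integrable on $[0,\infty)$,
\[
m_\rar\int G\,\dd U_\rar=\int_0^\infty G(y)\dd y+\int_0^\infty u_\rar\,\dd(-G)\,.
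\]
For every $\epsilon>0$, the last term lies between $0$ and $\epsilon\int G+C_\epsilon G(0)$. Taking $G(y)=\int_0^x\E[(z-t-y)_+]\dd t$, for which $G(0)\le c$, we get \eqref{eq:I}. If $\E|z|^3<\infty$, then $u_\rar$ is bounded and the last term is $O(G(0))$. Taking $G(y)=\frac12\E[(z-x-y)_+^2]$, we get \eqref{eq:tau}.
\end{proof}

\subsection{The invariant measure}\label{sec:inv}

Let $\Per$ be the space of smooth $d$-periodic functions if $\mu$ is arithmetic, and the space of constants otherwise. We denote by $\mean g$ the mean value of $g\in\Per$. Any primitive $w$ of $g$ satisfies, almost surely,
\begin{equation}\label{eq:shift}
w(x+z)=w(x)+\mean g z\qquad\text{for all }x\,.
\end{equation}

\begin{lemma}\label{lem:nu}
There are a measure $\nu$ on $[0,\infty)$, invariant for the chain $x\mapsto\ell(x+z)$, and a function $b\ge0$ on $[0,\infty)$, such that $\nu([0,x])\le C(1+x)$, $\int e^{t/2}b(t)\dd t<\infty$, and
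\begin{equation}\label{eq:nu}
\int f\,\dd\nu=m\int\Big(f(y)+\int f'(y+t)b(t)\dd t\Big)U(\dd y)
\end{equation}
whenever $f\in C^1$ and $f,f'$ decay exponentially at $+\infty$. Moreover, if $w$ is a primitive of $g\in\Per$, then
\begin{equation}\label{eq:b}
\int g(t)b(t)\dd t=\E[w(\Xi)]-w(0)\,,
\end{equation}
\begin{equation}\label{eq:flux}
\int\E\big[w(\ell(x+z))-w(x+z)\big]\nu(\dd x)=c\mean g\,,
\end{equation}
the double integral being absolutely convergent.
\end{lemma}

\begin{proof}
Take $V_\rar$ independent of $T$, and set $x_0=\log(1+V_\rar)$ and $x_{n+1}=\ell(x_n+z_{n+1})$. Then
\[
x_n=T_n+\log\Big(1+V_\rar+\sum_{j=1}^ne^{-T_j}\Big)\,.
\]
In particular $e^{x_{\alpha_\rar}}-1=e^{-H_\rar}(\eta_\rar+V_\rar)$, so $x_{\alpha_\rar}$ has the law of $x_0$. Therefore
\[
\nu:=m\,\E\Big[\sum_{0\le n<\alpha_\rar}\delta_{x_n}\Big]
\]
is invariant. By \eqref{eq:shift}, the left-hand side of \eqref{eq:flux} telescopes to
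\[
m\,\E\big[w(x_{\alpha_\rar})-w(x_0)-\mean gT_{\alpha_\rar}\big]=m\,m_\rar\mean g=c\mean g\,.
\]
For $g=1$ all the terms are non-negative, and this case gives absolute convergence in general.

Now reverse the order of $z_1,\dots,z_n$. The event $\{n<\alpha_\rar\}$ becomes the event that $n$ is a weak ascending ladder time, say the $k$-th one, and $\sum_{j=1}^ne^{-T_j}$ becomes $\sum_{j=1}^ke^{H_{j-1}-H_k}\eta_j$. Reversing also the order of these $k$ i.i.d.\ excursions, we obtain
\[
\nu=m\sum_{k\ge0}\p[H_k+\Xi_k\in\cdot\,]\,,\qquad \Xi_k:=\log\Big(1+V_\rar+\sum_{j=1}^ke^{-H_j}\eta_j\Big)\,.
\]
So $\nu([0,x])\le mU([0,x])$. With $\Xi_{-1}=0$, we define
\[
b(t)=\sum_{j\ge0}\p\big[H_j+\Xi_{j-1}\le t<H_j+\Xi_j\big]\,.
\]
Since $e^{\Xi_j}-e^{\Xi_{j-1}}=e^{-H_j}\eta_j$ for $j\ge1$,
\[
\int e^{t/2}b(t)\dd t\le\E[V_\rar]+\sum_{j\ge1}\E\big[e^{-H_{j-1}/2}\big]\E[\eta]<\infty\,.
\]
To get \eqref{eq:nu}, write
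\[
f(H_k+\Xi_k)=f(H_k)+\sum_{j=0}^k\int_{H_j+\Xi_{j-1}}^{H_j+\Xi_j}f'(H_k-H_j+t)\,\dd t\,,
\]
use the independence of $H_k-H_j$ and $(H_j,\Xi_{j-1},\Xi_j)$, and sum over $k$. Finally $g(H_j+\cdot)=g$, so $\int gb=\sum_j\E[w(\Xi_j)-w(\Xi_{j-1})]$, which is \eqref{eq:b}.
\end{proof}

\subsection{The test functions}

For $g\in\Per$ with primitive $w$, we set
\[
v_g(y)=\int\big(w(y\oplus x)-w(x)\big)\nu(\dd x)\,,\qquad\text{so that}\quad v_g'(y)=\int g(y\oplus x)\ell'(y-x)\nu(\dd x)\,.
\]
As $0\le\ell''(t)\le\ell'(t)\le e^{t\wedge0}$, we have
\begin{equation}\label{eq:vbound}
|v_g'(y)|+|v_g''(y)|\le C\|g\|_{C^1}(1+y_+)e^{y\wedge0}\,.
\end{equation}
The next lemma is the key point: $v_g$ solves a Poisson equation for the chain driven by $-z$.

\begin{lemma}\label{lem:poisson}
For all $y\in\R$, $\ \E[v_g(\ell(y)-z)]=v_g(y)+c\mean g$.
\end{lemma}

\begin{proof}
We have $(\ell(y)-z)\oplus x=\big(y\oplus\ell(x+z)\big)-z$, both sides being equal to $\log(1+e^y+e^{x+z})-z$. With $x'=\ell(x+z)$, \eqref{eq:shift} thus gives
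\[
w\big((\ell(y)-z)\oplus x\big)-w(x)=\big[w(y\oplus x')-w(x')\big]+\big[w(x')-w(x+z)\big]\,.
\]
Take the expectation and integrate against $\nu(\dd x)$. The first bracket gives $v_g(y)$ by invariance, and the second gives $c\mean g$ by \eqref{eq:flux}.
\end{proof}

Let us describe $\Psi:=v_1'=\ell'*\nu$. By \eqref{eq:nu},
\begin{equation}\label{eq:gamma}
\Psi'=m\,\gamma*U\,,\qquad\text{where }\gamma:=\ell''-\ell'''*b\,.
\end{equation}
The function $\gamma$ and each of its derivatives are $O(e^{-|x|/2})$. Also $\int\gamma=1$ and, by \eqref{eq:b}, $\int x\gamma(x)\dd x=\int b=\widetilde\kappa$. Integrating \eqref{eq:gamma}, we get for $x\ge0$
\begin{equation}\label{eq:Psi}
\Psi(x)=x-\widetilde\kappa+(\gamma*u)(x)+O(e^{-x/2})\,.
\end{equation}
By \eqref{eq:renewal}, $\gamma*u=\bar q*\Psi'$. So, when $\E|h|^3<\infty$,
\begin{equation}\label{eq:Psi2}
\Psi(x)=x+a-\tau(x)+r(x)+O(e^{-x/2})\,,
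\end{equation}
where $a:=\int\bar q-\widetilde\kappa$ and $r:=\bar q*(\Psi'-\ind_+)$ is bounded. Note that $a_\lar+a_\rar=2\kappa$.

\section{Integral identity for $\F(J)$}\label{sec:identity}

\subsection{The stationary chain}

Set $L=2\gG$, assume $L\ge1$, and write $\F=\F(J)$. We encode a positive row vector $(Z^+,Z^-)$ by $x=\gG+\log(Z^-/Z^+)$. Multiplication on the right by $M_n$ sends $x$ to $\ell(y)-\ell(y-L)\in(0,L)$, where $y=x-z_n$, and adds $h_n+\ell(y-L)$ to $\log Z^+$.

This defines a Feller chain on $[0,L]$. Let $X_0$ be distributed according to an invariant probability and independent of $z$, and set
\[
Y=X_0-z\,,\quad A=\ell(Y-L)\,,\quad B=\ell(-Y)\,,\quad X=\ell(Y)-A=Y+B-A\,.
\]
Then $X$ has the law of $X_0$. Consequently
\begin{equation}\label{eq:AB}
\F=\E[A]=\E[B]\le\E[\ell(|z|)]\,,\qquad\text{and}\qquad AB\le e^{-L}\,,
\end{equation}
the last bound coming from $\ell(t)\le e^t$. We define two functions supported in $[0,\infty)$:
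\[
\psi_\lar(x)=\p[X\le x<X+A]\,,\qquad \psi_\rar(x)=\p[L-X\le x<L-X+B]\,.
\]
They are exchanged by the symmetry $(X_0,z)\mapsto(L-X_0,-z)$, in accordance with our convention on indices.

\begin{lemma}\label{lem:psi}
\begin{enumerate}
\item[(a)] $\int\psi=\F$ and $\int e^{L-x}\psi(x)\dd x\le C$. In particular, $\int_0^{L/2}\psi$ and $\int e^{-x/2}\psi(x)\dd x$ are $O(e^{-L/2})$.
\item[(b)] $\sup_x\p[X_0\in[x,x+1]]\le C\F$. In particular, $\F\ge1/(CL)$.
\item[(c)] $\int|x-L|\psi(x)\dd x=o(L\F)$. If $\E|h|^3<\infty$, this integral is $O(\F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\int\psi=\E[A]$. Since $L-X\le\ell(L-Y)$, the second integral is at most $\E[A(1+e^{L-Y})]\le\F+1$. The last claim uses the Cauchy--Schwarz inequality.

(b) As $Y\le X+A$, for every $x$ we have
\begin{equation}\label{eq:occupation}
\E[K(X_0-x)]=\E[(Y-x)_+-(X-x)_+]\le\F\,,
\end{equation}
and $K$ is bounded away from zero near the origin.

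(c) The integral is at most $\E[A(\ell(L-Y)+A)]\le C\,\E[G(Y-L)]$, where $G(t)=e^{(t\wedge0)/2}+t_+^2$ is increasing. By (b), this is at most
\[
C\F\sum_{0\le n\le L}\E[G(|z|-n)]\,.
\]
The terms tend to $0$ as $n\to\infty$, and their sum is at most $C(1+\E|z|^3)$.
\end{proof}

\subsection{The identity}

For $g\in\Per$, let $\sS g=g(L-\cdot)\in\Per$ and $\rho_\diamond[g](x)=v_{\diamond,g}'(x)-xg(x)$.

\begin{proposition}\label{prop:identity}
For $g\in\Per$, the following hold up to errors bounded by $C\|g\|_{C^1}e^{-L/2}$:
\begin{align}
\int\sS g\;\psi_\rar&=\int g\,\psi_\lar\,,\label{eq:id1}\\
c\mean g&=L\int g\,\psi_\lar+\int\rho_\lar[g]\,\psi_\lar+\int\rho_\rar[\sS g]\,\psi_\rar\,.\label{eq:id2}
\end{align}
\end{proposition}

\begin{proof}
We may assume $\|g\|_{C^1}\le1$. Let $\bar v(x)=\E[v_g(x-z)]$. By stationarity and Lemma \ref{lem:poisson},
\[
\E[\bar v(X)]=\E[\bar v(X_0)]=\E[v_g(Y)]=\E[\bar v(\ell(Y))]-c\mean g\,.
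\]
All the terms are finite by \eqref{eq:vbound}. Since $\ell(Y)=X+A$, this says that $\int\bar v'\psi_\lar=c\mean g$. Differentiating Lemma \ref{lem:poisson} gives $\bar v'(\ell(y))=(1+e^{-y})v_g'(y)$. Hence $|\bar v'(x)-v_g'(x)|\le C(1+x)e^{-x}$ for $x>0$, by \eqref{eq:vbound}. Using Lemma \ref{lem:psi}(a), and then the symmetry, we get
\begin{equation}\label{eq:edges}
\int v_{\lar,g}'\,\psi_\lar=c\mean g+O(e^{-L/2})\,,\qquad \int v_{\rar,\sS g}'\,\psi_\rar=c\mean g+O(e^{-L/2})\,.
\end{equation}

Next, let $f$ satisfy $|f'(x)|+|f''(x)|\le C(1+|x|)$. We have $\E[\A f(X_0)]=\E[f(X+A-B)-f(X)]$ and
\[
|f(X+A-B)-f(X+A)-f(X-B)+f(X)|\le CAB(L+A+B)\,.
\]
So, by \eqref{eq:AB},
\begin{equation}\label{eq:bulk}
\E[\A f(X_0)]=\int f'(x)\psi_\lar(x)\dd x-\int f'(L-x)\psi_\rar(x)\dd x+O(Le^{-L})\,.
\end{equation}
If $f'=g$, then $\A f=0$, and we obtain \eqref{eq:id1} with error $O(Le^{-L})$. If $f'(x)=xg(x)$, then $f(x)=\mean gx^2/2+xf_1(x)+f_2(x)$ with $f_1,f_2\in\Per$, so $\A f=c\mean g$. Thus
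\[
c\mean g=\int xg(x)\psi_\lar(x)\dd x+\int x\,\sS g(x)\psi_\rar(x)\dd x-L\int g\,\psi_\lar+O(L^2e^{-L})\,.
\]
Subtracting this from the sum of the two identities in \eqref{eq:edges} gives \eqref{eq:id2}.
\end{proof}

\begin{remark}\label{rem:infvar}
For any centered $\mu\ne\delta_0$, even of infinite variance, $\F(J)$ is of order $\gG^{-1}\E[|h|(|h|\wedge\gG)]$. Indeed, this is the order of $L^{-1}\int_{-L}^LK$. Integrating \eqref{eq:occupation} over $[-L,2L]$ gives $3L\F\ge\int_{-L}^LK$. Conversely, \eqref{eq:bulk} with $f'(x)$ equal to $2x/L-1$ truncated to $[-1,1]$, together with Lemma \ref{lem:psi}(a), gives $\F\le\frac2L\int_{-L}^LK+Ce^{-L/4}$. These steps only need a first moment.
\end{remark}

\section{Proof of Theorems \ref{th:main} and \ref{th:heavy}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:heavy}}

Let $d=1$ in this subsection if $\mu$ is non-arithmetic. By Blackwell's theorem, $mU([nd,(n+1)d))\to d$. The function $\bar q$ is monotone and bounded by $1$ on $[0,\infty)$, so \eqref{eq:renewal} yields $|u-I|\le\epsilon I+C_\epsilon$ for every $\epsilon>0$. As $I$ is $1$-Lipschitz, the same holds with $\gamma*u$ in place of $u$.

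By concavity, $|I(x)-I(L)|\le I(L)|x-L|/L$ for $x\ge0$. Hence Lemma \ref{lem:psi}(c) gives
\[
\int(\gamma*u)\psi=\big((1+o(1))I(L)+O(1)\big)\F\,.
\]
We insert \eqref{eq:Psi} in \eqref{eq:id2} with $g=1$ and divide by $\F\ge1/(CL)$. By \eqref{eq:I},
\begin{equation}\label{eq:second}
\frac c\F=L+\frac{1+o(1)}{6c}\,\E\big[|z|^3-(|z|-L)_+^3\big]+O(1)\,.
\end{equation}
The expectation is $o(L)$. Thus $\F\sim c/L$ under \eqref{eq:assump} alone, which recovers the first order result of \cite{C25}. If $\E|h|^3=\infty$, the expectation diverges, and Theorem \ref{th:heavy} follows from $c/L-\F=(c/\F-L)\F/L$. \qed

\subsection{Reduction of Theorem \ref{th:main}}

From now on $\E|h|^\xi<\infty$, with $\xi=s+2\ge3$. Let $f$ be bounded on $[0,\infty)$ and $o(x^{-s})$. By Lemmas \ref{lem:tails} and \ref{lem:psi}, and since $\F=O(1/L)$,
\begin{equation}\label{eq:negl}
\int|f|\psi=o(L^{-s-1})\,,\qquad \int|\tau-\tau(L)|\psi=o(L^{-s-1})\,.
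\end{equation}
Set $\Lambda=L+2\kappa-\tau_\lar(L)-\tau_\rar(L)$. By \eqref{eq:tau}, we have $\tau_\diamond(L)=o(L^{1-s})$ and
\begin{equation}\label{eq:Lambda}
\frac c\Lambda=\frac{\vartheta^2}{\gG+\kappa}+\frac{\E[(|h|-\gG)_+^3]}{3\gG^2}+o(\gG^{-\xi})\,.
\end{equation}
Inserting \eqref{eq:Psi2} in \eqref{eq:id2} with $g=1$, we obtain
\begin{equation}\label{eq:reduction}
R(J)=-\frac1\Lambda\Big(\int r_\lar\psi_\lar+\int r_\rar\psi_\rar\Big)+o(L^{-\xi})\,.
\end{equation}

We will also use the following observation. If two functions are integrable and $o(x^{-s})$ at $+\infty$, then so is their convolution, as one sees by splitting the integral at $x/2$. The same applies to sums.

\subsection{The Diophantine case}

Let $\mathcal W_s$ be the Banach algebra of Fourier transforms $\widehat f$ for which
\[
\|\widehat f\|_s:=\int(1+|x|)^s|f(x)|\dd x<\infty\,,
\]
and define $\|\cdot\|_0$ likewise.

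\begin{lemma}\label{lem:wiener}
Under {\bf (D)}, $\widehat\gamma/\widehat q\in\mathcal W_s$.
\end{lemma}

\begin{proof}
We make Wiener's localization argument quantitative. We have $\widehat q\in\mathcal W_s$, $\widehat q(0)=1$, and $|\widehat q(k)|\ge|1-\varphi(k)|/(2m|k|)$ by \eqref{eq:WH}. So for every $\epsilon>0$ there is $c_\epsilon>0$ such that $|\widehat q(k)|\ge c_\epsilon e^{-\epsilon|k|}$ on $\R$.

Fix a smooth $\theta$ supported in $[-1,1]$ with $\sum_{n\in\Z}\theta(\cdot-n)=1$, and a Schwartz function $\phi$ with $\widehat\phi=1$ on $[-1,1]$. For $k_0\in\R$ and $\delta\in(0,1]$, set
\[
\theta_{k_0,\delta}(k)=\theta\Big(\frac{k-k_0}\delta\Big)\,,\qquad \Delta(k)=\big(\widehat q(k_0)-\widehat q(k)\big)\widehat\phi\Big(\frac{k-k_0}\delta\Big)\,.
\]
Both have norm at most $C\delta^{-s}$ in $\mathcal W_s$, and
\[
\|\Delta\|_0\le\iint q(y)\,\delta\,|\phi(\delta x)-\phi(\delta(x-y))|\,\dd x\,\dd y\le C_0\delta\,.
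\]
By convexity of $x\mapsto x^s$, $\|\Delta^j\|_s\le j^s\|\Delta\|_s\|\Delta\|_0^{j-1}$ for $j\ge1$. If $2C_0\delta\le|\widehat q(k_0)|$, the series
\[
\theta_{k_0,\delta}/\widehat q=\theta_{k_0,\delta}\sum_{j\ge0}\Delta^j/\widehat q(k_0)^{j+1}
\]
therefore converges in $\mathcal W_s$, with norm at most $C\delta^{-2s-2}$.

Given $n\in\Z$, take for $\delta$ a small constant multiple of $e^{-\epsilon|n|}$, sum over $k_0\in\delta\Z\cap[n-2,n+2]$ and multiply by $\theta_{n,1}\widehat\gamma$. This gives
\[
\|\theta_{n,1}\widehat\gamma/\widehat q\|_s\le C_\epsilon e^{(2s+3)\epsilon|n|}\|\theta_{n,1}\widehat\gamma\|_s\,.
\]
The function $\widehat\gamma(k)=\frac{\pi k}{\sinh(\pi k)}(1+ik\widehat b(k))$ and each of its derivatives are $O(e^{-3|k|})$, so $\|\theta_{n,1}\widehat\gamma\|_s\le Ce^{-3|n|}$. For small $\epsilon$, we can sum over $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(i)]
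By Lemma \ref{lem:wiener}, $\gamma=q*f$ with $\widehat f\in\mathcal W_s$ and $\int f=1$. By \eqref{eq:renewal} and \eqref{eq:gamma}, $\Psi'=\ind_+*f$. Hence $|\Psi'(x)-\ind_+(x)|\le\int_{|t|\ge|x|}|f(t)|\dd t$, which is integrable and $o(|x|^{-s})$. It follows that $r(x)=o(x^{-s})$, and we conclude by \eqref{eq:negl} and \eqref{eq:reduction}.
\end{proof}

\begin{remark}\label{rem:exp}
Suppose that $\E[e^{\delta|h|}]<\infty$ for some $\delta>0$ and that $\liminf_{|k|\to\infty}|1-\varphi(k)|>0$. Then $\E[e^{ikH}]$ is holomorphic and Lipschitz on a strip around $\R$, so $|\widehat q(k)|\ge1/(C(1+|k|))$ on a thinner strip. A contour shift shows that $f$ decays exponentially, and so do $r$ and $\tau$. By \eqref{eq:id2}, $\F(J)-\vartheta^2/(\gG+\kappa)$ is exponentially small. This is the exponential estimate of \cite{CGGH}, without the density assumption.
\end{remark}

\subsection{The non-arithmetic case}

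Here we take $s=1$. We have no rate of decay for $r$, so we exploit cancellations in $\int r\psi$ through an energy estimate of Caccioppoli type.

\begin{lemma}\label{lem:energy}
Let $G\in C^1(\R)$ be bounded with bounded derivative. If $G(x)\to0$ and $\A G(x)=o(x^{-2})$ as $x\to+\infty$, then $\int G'\psi=o(L^{-2})$.
\end{lemma}

\begin{proof}
Write $\nabla f=f(Y)-f(X_0)$. Take smooth $\chi,\phi:\R\to[0,1]$ whose $j$-th derivatives are $O(L^{-j})$ for $j=1,2$, and such that:
\begin{itemize}
\item $\chi=0$ on $(-\infty,2L/5]$ and $\chi=1$ on $[3L/5,\infty)$;
\item $\phi=1$ on $[2L/5,3L/5]$ and $\phi=0$ outside $[L/5,4L/5]$.
\end{itemize}
By stationarity, $\E[\nabla f]=\E[f(Y)-f(X)]$. For large $L$, we distinguish three cases. If $Y\le L/10$, then $X<L/5$ and $A\le e^{-L/10}$. If $Y\ge9L/10$, then $X>4L/5$ and $B\le e^{-L/10}$. Otherwise $A,B\le e^{-L/10}$. Since $\int G'\psi=\E[G(X+A)-G(X)]$, it follows that
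\begin{equation}\label{eq:cut}
\int G'\psi=\E[\nabla(\chi G)]+O(e^{-L/10})\,,\qquad \E\big[\nabla(\phi^2G^2)\big]=O(e^{-L/10})\,.
\end{equation}

For $\theta\in\{\chi,\phi\}$, we have
\begin{equation}\label{eq:leibniz}
\nabla(\theta G)=\theta(X_0)\nabla G+G(Y)\nabla\theta\,,\qquad \nabla\theta=-z\theta'(X_0)+O(z^2/L^2)\,.
\end{equation}
By Lemma \ref{lem:psi}(b), $Y\to\infty$ in probability, so $\E[z^2|G(Y)|]\to0$. Also, $\theta\A G=o(L^{-2})$ uniformly. As $z$ is centered, we get
\begin{equation}\label{eq:cond}
\E[\nabla(\theta G)\,|\,X_0]=-\theta'(X_0)\,\E[z\nabla G\,|\,X_0]+o(L^{-2})\quad\text{in }\mathbb L^1\,.
\end{equation}

Let $N=\|\phi(X_0)\nabla G\|_{\mathbb L^2}$ and $f=\phi G$. We have $\nabla(f^2)=(\nabla f)^2+2f(X_0)\nabla f$, so \eqref{eq:cut} and \eqref{eq:cond} give
\[
\E[(\nabla f)^2]=2\,\E\big[z\,(G\phi')(X_0)\,\phi(X_0)\nabla G\big]+o(L^{-2})\le o(L^{-1})N+o(L^{-2})\,.
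\]
By \eqref{eq:leibniz} and $|\nabla\phi|\le C|z|/L$, we also have $N\le\|\nabla f\|_{\mathbb L^2}+o(L^{-1})$. Hence $N=o(L^{-1})$. Finally $|\chi'|\le C\phi/L$, so \eqref{eq:cut} and \eqref{eq:cond} give $|\int G'\psi|\le CN/L+o(L^{-2})=o(L^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(ii)]
By \eqref{eq:gamma} and the key renewal theorem, $\Psi'(x)\to1$, hence $r(x)\to0$. By \eqref{eq:Psi2}, the function $\Psi_0(x)=\Psi(x)-x_+-a$ is bounded and tends to $0$ at $+\infty$. So does $G=\bar q*\Psi_0$, and $G'=r$. In view of \eqref{eq:reduction} and Lemma \ref{lem:energy}, it remains to show that $\A G(x)=o(x^{-2})$.

We have $q*\Psi''=\gamma$, so \eqref{eq:K} gives $\A\Psi_0=K*\Psi''-K=c\,\check q*(\gamma-q)$. As $\check q$ is a probability density on $(-\infty,0]$, it suffices to bound
\[
\big(\bar q*(\gamma-q)\big)(x)=\int\big(\bar q(x-y)-\bar q(x)\big)(\gamma-q)(y)\,\dd y\,.
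\]
The function $q$ is monotone on $[0,\infty)$ with a finite first moment, so $q(x)=o(x^{-2})$. The region $y\le x/2$ contributes at most $q(x/2)\int|y|\,|\gamma-q|(y)\dd y=o(x^{-2})$. The region $y>x/2$ contributes at most
\[
\sup_{y>x/2}|\gamma-q|(y)\int\bar q+\bar q(x)\int_{x/2}^\infty|\gamma-q|=o(x^{-2})\,.\qedhere
\]
\end{proof}

\subsection{The arithmetic case}

We now prove Theorem \ref{th:main}(iii), using Proposition \ref{prop:identity} with non-constant $g$.

\subsubsection*{First step: the invariant measure at infinity.}

Let $\epsilon_n=mU(\{nd\})-d$ for $n\in\Z$. The series $\sum_{n\ge0}\p[H>nd]\zeta^n$ has no zero in the closed unit disk and equals $m/d$ at $\zeta=1$. Its coefficients are summable against $n^s$. By Wiener's lemma with polynomial weights, so are those of its reciprocal, which is $(1-\zeta)\sum_nU(\{nd\})\zeta^n$. Hence $\epsilon_n=o(n^{-s})$ as $n\to+\infty$, and $\sum_{n\ge0}|\epsilon_n|<\infty$. By \eqref{eq:renewal},
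\[
u(x)=\sum_{n\ge0}(d+\epsilon_n)\bar q(x-nd)=d\sum_{n\in\Z}\bar q(x-nd)-\tau(x)+o(x^{-s})\,.
\]
So \eqref{eq:Psi} gives a function $p\in\Per$ with $\mean p=0$ and
\begin{equation}\label{eq:Psi3}
\Psi(x)=x+a-\tau(x)+p(x)+o(x^{-s})\,.
\end{equation}

Let $\nu_\infty=d\sum_{n\in\Z}\p[nd+\Xi\in\cdot\,]$, and let $f\in C^1$ satisfy $|f(x)|+|f'(x)|\le Ce^{-|x-y|}$. The proof of \eqref{eq:b} applies to the periodic $C^1$ function $w=\sum_nf(nd+\cdot)$. It shows that $\int f\dd\nu_\infty$ is given by \eqref{eq:nu} with $mU$ replaced by $d\sum_{n\in\Z}\delta_{nd}$. Therefore, as $y\to\infty$,
\begin{equation}\label{eq:nuinf}
\Big|\int f\,\dd\nu-\int f\,\dd\nu_\infty\Big|\le C\sum_{n\in\Z}|\epsilon_n|e^{-|nd-y|/2}=o(y^{-s})\,.
\end{equation}
In particular $\Psi'=\ell''*\nu_\infty+o(1)$. Integrating over bounded intervals and comparing with \eqref{eq:Psi3}, we find
\begin{equation}\label{eq:p}
1+p'=\ell''*\nu_\infty\,.
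\end{equation}
Thus $p$, like $\nu_\infty$, is the same for $\lar$ and $\rar$.

\subsubsection*{Second step: the expansion.}

For $g\in\Per$, define
\[
\sD g(y)=p(y)g(y)+\int\big(g(y\oplus x)-g(y)\big)\ell'(y-x)\,\nu_\infty(\dd x)\,.
\]
The integrand and its derivatives are $O(e^{-|x-y|})$. So $\sD$ maps $\Per$ to itself, with $\|\sD g\|_{C^k}\le C_k\|g\|_{C^{k+1}}$. The difference $v_g'-g\Psi$ is the integral of the same integrand against $\nu$. Hence \eqref{eq:Psi3} and \eqref{eq:nuinf} give
\[
\rho_\diamond[g]=(a_\diamond-\tau_\diamond)g+\sD g+o(x^{-s})\,,
\]
with an error that is bounded on $[0,\infty)$ and uniform for $\|g\|_{C^1}$ bounded.

Let $\sQ=\sD+\sS\sD\sS$. This operator depends on $L$ only modulo $d$. By Proposition \ref{prop:identity} and \eqref{eq:negl}, uniformly for $\|g\|_{C^2}$ bounded,
\[
\int g\,\psi_\lar=\frac{c\mean g}\Lambda-\frac1\Lambda\int\sQ g\;\psi_\lar+o(L^{-\xi})\,.
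\]
We apply this to $g=1,\sQ1,\dots,\sQ^{\lfloor\xi\rfloor-1}1$. The last integral is $O(\F)$, so
\[
\F=c\sum_{n=1}^{\lfloor\xi\rfloor}\frac{(-1)^{n-1}\mean{\sQ^{n-1}1}}{\Lambda^n}+o(L^{-\xi})\,.
\]
The term $n=1$ is \eqref{eq:Lambda}. The term $n=2$ vanishes, since $\sQ1=p+\sS p$. In the other terms, replacing $\Lambda$ by $2(\gG+\kappa)$ costs $o(L^{-\xi})$. This is the announced expansion, with
\begin{equation}\label{eq:omegan}
\omega_n(\gG)=\vartheta^2\big(-\tfrac12\big)^{n-1}\mean{\sQ^{n-1}1}\,.
\end{equation}

\subsubsection*{Third step: computation of $\omega_3$.}

For $f\in\Per$ and $x\in\R$, an integration by parts gives
\[
\int_\R\big(f'(y\oplus x)-f'(y)\big)\ell'(y-x)\,\dd y=-f(x)+\int_\R f(y)\ell''(y-x)\,\dd y\,.
\]
Taking $x=\Xi$, averaging and using \eqref{eq:p}, we get
\[
\mean{\sD f'}=\mean{pf'}-\E[f(\Xi)]+\mean{f(1+p')}=\mean f-\E[f(\Xi)]\,.
\]
Let $\sigma_j=\E[e^{-ik_j\Xi}]$. By \eqref{eq:p}, a primitive of $p$ is
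\[
P(y)=-\sum_{j\ne0}\frac{\pi\sigma_je^{ik_jy}}{k_j\sinh(\pi k_j)}\,.
\]
Since $\sQ1=(P-\sS P)'$ is invariant under $\sS$, we have $\mean{\sQ^21}=2\,\E[P(L-\Xi)-P(\Xi)]$. Therefore
\begin{equation}\label{eq:fourier}
\omega_3(\gG)=\pi\vartheta^2\sum_{j\ge1}\frac{|\sigma_j|^2-\operatorname{Re}\big(\sigma_j^2e^{2ik_j\gG}\big)}{k_j\sinh(\pi k_j)}\,.
\end{equation}
The numerator equals $2(\operatorname{Im}(\sigma_je^{ik_j\gG}))^2$, which gives \eqref{eq:omega3}. \qed

\section{Proof of Theorem \ref{th:osc}}\label{sec:osc}

By \eqref{eq:fourier}, $\omega_3$ is constant if and only if $\sigma_j=0$ for all $j\ge1$, that is, if and only if $\nu_\infty$ is the Lebesgue measure.

\subsection{The simple random walk}

Let $\beta=\p[z=d]=\p[z=-d]$ and $\lambda=e^d$. Suppose that $\nu_\infty$ is the Lebesgue measure, and consider
\[
G(\zeta)=\int\exp(-\zeta e^x)\,\nu(\dd x)\,,\qquad\operatorname{Re}\zeta>0\,.
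\]
The invariance of $\nu$ reads $e^\zeta G(\zeta)=\E[G(\zeta e^z)]$, that is,
\begin{equation}\label{eq:qdiff}
G(\lambda\zeta)-2G(\zeta)+G(\zeta/\lambda)=\beta^{-1}(e^\zeta-1)G(\zeta)\,.
\end{equation}
Here $H\in\{0,d\}$, so $\epsilon_n=0$ for $n\ge0$. We apply \eqref{eq:nuinf} to $f(x)=\zeta e^x\exp(-\zeta e^x)$ and $y=-\log\zeta$. As $\zeta\downarrow0$, it gives $-\zeta G'(\zeta)=1+O(\sqrt\zeta)$, hence $G(\zeta)=C_1-\log\zeta+o(1)$ for some constant $C_1$. It follows that, for $\zeta>0$,
\begin{equation}\label{eq:volterra}
G(\zeta)=C_1-\log\zeta+\beta^{-1}\sum_{n\ge1}n\big(e^{\zeta\lambda^{-n}}-1\big)G(\zeta\lambda^{-n})\,.
\end{equation}
Indeed, by \eqref{eq:qdiff} the difference of the two sides at $\zeta\lambda^{-j}$ is affine in $j$, and it tends to $0$ as $j\to\infty$.

For small $\delta$, the right-hand side of \eqref{eq:volterra} is a contraction for the norm $\sup|\zeta|^{1/2}|G(\zeta)|$. This holds both for functions on $(0,\delta)$ and for holomorphic functions on $\{|\zeta|<\delta\}\setminus(-\infty,0]$. So $G$ extends holomorphically to this slit disk, with finite norm, and then by \eqref{eq:qdiff} to $\mathbb C\setminus(-\infty,0]$.

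On $\{\operatorname{Re}\zeta\le1\}$ the coefficients of \eqref{eq:qdiff} are bounded. Iterating along rays, we find $N$ such that $|G(\zeta)|\le C|\zeta|^N$ there, for $|\zeta|\ge1$. On $\{\operatorname{Re}\zeta\ge1\}$ we have $|G(\zeta)|\le Ce^{-\operatorname{Re}\zeta}$, because $\nu$ is carried by $[0,\infty)$.

Thus $G_1(\zeta)=(1+\zeta)^{-2N}G((1+\zeta)^2)$ is bounded and holomorphic on the closed right half-plane, and it is $O(e^{-\zeta^2})$ on the positive axis. Apply the Phragm\'en--Lindel\"of principle in each quadrant, and then in the half-plane. It shows that $|e^{t\zeta}G_1(\zeta)|\le\sup|G_1|$ for all $t>0$. So $G_1=0$, which contradicts $G>0$ on $(0,\infty)$. This proves (i). \qed

\subsection{Dilations of an arithmetic law}

Expanding \eqref{eq:Xi}, we write $e^\Xi=\sum_ne^{-y_n}$ with $y_n\ge0$ and $y_0=0$. Let $\Sigma(t)=\sum_ne^{-ty_n}$. The coefficient $\sigma_1$ for the law of $th$ is
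\[
\sigma(t)=\E\big[\exp\big(-ik_1t^{-1}\log\Sigma(t)\big)\big]\,,
\]
and $\sigma(t)\to1$ as $t\to\infty$. We show that $\sigma$ is quasi-analytic on $[t_0,\infty)$. Set $t_1=t_0/4$; constants may now depend on $t_1$.

Let $\eta'=\sum_{i<\alpha}e^{-t_1|T_i|}$. If the walk starts from $-x\le0$, a decomposition at its ladder times bounds the mean of this sum by $\E[\eta']\int_{[0,x]}e^{-t_1(x-y)}U(\dd y)\le C$. Expanding the $n$-th power and using the Markov property, we get $\E[(\eta')^n]\le n!\,C^n$. By Minkowski's inequality,
\[
\|\Sigma(t_1)\|_{\mathbb L^n}\le1+Cn\sum_\diamond\sum_{j\ge0}\E[e^{-t_1H_\diamond}]^{j/n}\le Cn^2\,.
\]
So $\p[\log\Sigma(t_1)>\log(Cn^2)+x]\le e^{-nx}$. Hence $\Theta:=t_1^{-1}\log(2\Sigma(t_1))$ satisfies $\|\Theta\|_{\mathbb L^n}\le C\log n$ for $n\ge2$.

Consider complex $t$ with $\operatorname{Re}t\ge2t_1$ and $|\operatorname{Im}t|\le1/\Theta$. The terms of $\Sigma(t)$ with $y_n\le\Theta$ have positive real part, and one of them equals $1$. The moduli of the others add up to at most $e^{-t_1\Theta}\Sigma(t_1)=\frac12$. So $\operatorname{Re}\Sigma(t)\ge\frac12$, and $\log\Sigma(t)$ is holomorphic, with real part bounded by $t_1\Theta$ and imaginary part bounded by $\pi/2$. Consequently $|\operatorname{Im}(t^{-1}\log\Sigma(t))|\le C$.

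This region contains the disk of radius $1/\Theta$ around each real $t\ge t_0$. Cauchy's estimate gives
\[
\sup_{t\ge t_0}|\sigma^{(n)}(t)|\le C\,n!\,\E[\Theta^n]\le(Cn\log n)^n\,,\qquad n\ge2\,.
\]
By the Denjoy--Carleman theorem \cite[Theorem 1.3.8]{Hormander}, a function with such bounds is zero as soon as it vanishes to infinite order at one point. So the zeros of $\sigma$ in $[t_0,\infty)$ are isolated. They are finitely many because $\sigma(t)\to1$. This proves (ii). \qed

\subsection{Laws with two atoms}

For $(x,y)\in(0,\infty)^2$, consider the centered law on $\{-x,y\}$. Let $E_N$ be the set of $(x,y)$ for which there is $\kappa'\in[-N,N]$ with
\[
\Big|\F(J)-\frac{\vartheta^2}{\gG+\kappa'}\Big|\le N\varepsilon(\gG)\gG^{-3}\qquad\text{for all }\gG\ge2N\,.
\]
Changing the fields from $(h_n)$ to $(h_n')$ changes the logarithm of a partition function by at most $\sum_n|h_n-h_n'|$. So $\F(J)$ is continuous in $\mu$ for the Wasserstein-1 distance, as noted in \cite{C24}, and $E_N$ is closed.

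By Theorem \ref{th:main}(iii), $E_N$ contains no point for which $x/y$ is rational and $\omega_3$ is non-constant. By (ii), such points are dense. Hence $E_N$ is nowhere dense. By Baire's theorem, some $(x,y)$ lies in no $E_N$ and on no line of rational slope through the origin. The corresponding law proves (iii). \qed

\end{document}
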